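\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[text={6in,8.5in},centering,letterpaper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Unoriented Cobordism Maps on Link Floer Homology via Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
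\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\begin{abstract}
We give a short proof of Fan's theorem that disoriented link cobordisms in $Y\times I$ induce functorial maps on unoriented link Floer homology. After connected sums with projective planes, a non-orientable surface can be cut along two-sided curves into orientable pieces, to which Zemke's oriented theory applies. Independence of the choices reduces to one computation with the Hopf link. We check no movie moves and need no new analysis of holomorphic curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Link Floer homology was defined by Ozsv\'ath and Szab\'o \cite{OSlinks}, extending the knot invariant of \cite{OSknots} and \cite{Ras}. It can be packaged as a chain complex over $\F[U,V]$, in which the two variables record two kinds of basepoints. Putting $U=V$ erases the orientation of the link. The result is the unoriented link Floer homology $HFL'$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, which gives lower bounds for the non-orientable four-ball genus.

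Oriented link cobordisms act on link Floer homology by work of Juh\'asz \cite{Juh}, for the hat version, and of Zemke \cite{Zem}, for the full complex. For non-orientable surfaces, band maps on grid complexes were written down in \cite{OSS}. Fan \cite[Theorem 1.1]{Fan} then proved that there are invariant and functorial cobordism maps on $HFL'$. The aim of this paper is a short proof of Fan's theorem.

The cobordisms in question carry a decoration. A \term{disoriented link} is a link divided into arcs whose orientations alternate. A \term{disoriented link cobordism} $\W=(W,F,A)$ consists of a surface $F$ in a four-manifold $W$, a one-manifold $A\subset F$, and an orientation of $F\setminus A$ that reverses across $A$. To \term{blow up} $\W$ at a point of $A$ is to form the connected sum of $(F,A)$ with a standard pair $(\mathbb{RP}^2,\mathbb{RP}^1)$ in $S^4$, whose handedness is fixed once and for all. Precise definitions are in Sections \ref{sec:links} and \ref{sec:blowups}.

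\begin{thm}\label{thm:main}
Let $Y$ be a closed, connected, oriented three-manifold. Every disoriented link cobordism $\W$ in $Y\times I$ from $\cL^0$ to $\cL^1$ induces an $\F[U]$-linear map
\[F_{\W}:HFL'(Y,\cL^0)\to HFL'(Y,\cL^1)\]
with the following properties.
\begin{enumerate}[\upshape(a)]
\item It depends only on the isotopy class of $\W$ relative to the boundary.
\item If $\W=\W^2\circ\W^1$, then $F_{\W}=F_{\W^2}\circ F_{\W^1}$.
\item If the surface is orientable, then $F_{\W}$ is Zemke's map with $U=V$. In particular, a product cobordism induces the identity.
\item It is unchanged by blowing up.
\item If $[L^0]\in H_1(Y)$ is divisible by two, then so is $[L^1]$, and $F_\W$ is the direct sum over $\fs\in\Spinc(Y)$ of maps
\[F_{\W,\fs}:HFL'(Y,\cL^0,\fs)\to HFL'(Y,\cL^1,\fs).\]
These are again isotopy invariants, and $F_{\W,\fs}=F_{\W^2,\fs}\circ F_{\W^1,\fs}$.
\end{enumerate}
Moreover, properties \textup{(a)--(d)} determine the maps.
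\end{thm}

Fan's theorem is part (e), stated for torsion $\fs$ and under the hypothesis that the map $H_2(F,\partial F)\to H_2(Y\times I,Y\times\partial I)$ vanishes. We need neither assumption. Divisibility by two is needed only to define the groups $HFL'(Y,\cL,\fs)$, whose labels involve a class $\frac12\PD[L]$. If $H_1(Y)$ has two-torsion, that class is a choice. In (e) it may be chosen freely at one end and is then carried along the cobordism. Remark \ref{rem:halves} shows that this convention is forced.

The proof has three steps.
\begin{enumerate}[\textbf{Step} 1:]
\item Choose a closed one-manifold $C\subset F$ dual to $w_1(F)$. If $C$ is two-sided, then its neighborhood and its complement are both orientable. Zemke's theory assigns a map to each, and we compose them. Disjoint choices of $C$ give the same map for formal reasons.
\item Blowing up a point of $C$ changes the parity of its self-intersection, so we can always make $C$ two-sided. Blowing up two consecutive points of $C\cap A$ does not change the map. This is the only computation.
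\item Given two choices $C$ and $C'$, blow up $C\cap C'$. Both become two-sided, and they become disjoint. Hence they give the same map.
\end{enumerate}

\subsection{Comparison with earlier work}

Fan's proof lifts a cobordism to an auxiliary category of bipartite links and builds Heegaard triples for non-orientable bands. It proves commutation relations, partly by neck stretching, and then treats eleven movie moves, referring to \cite{Zem} for the orientable cases. We also take the oriented theory as known, in the form recalled in Section \ref{sec:zemke}. Beyond that we use two Heegaard diagrams on the sphere. From \cite{Fan} we take only definitions.

Several ingredients have precedents. Batson \cite{Bat} cuts a surface along a curve dual to $w_1$ to make it orientable. Treating a removed piece of the four-manifold as an extra input is the mechanism of lasagna fillings \cite{MWW,Chen}. Turaev and Turner \cite{TT} extend two-dimensional TQFTs to non-orientable surfaces using a relation that compares a Klein bottle with two crosscaps, and Proposition \ref{prop:klein} plays that role here. Property (d) has analogues in instanton homology \cite[Lemma 4.2]{KM} and Khovanov homology \cite{NahmKh}. That Zemke's generators can be specified without orienting the surface is implicit in \cite{Fan} and \cite[Section 4.3]{GM}. Band maps and $\Spinc$ structures for a variant of $HFL'$ are studied in \cite{Nahm}.

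Fan's maps satisfy (c) by \cite[Remark 4.15]{GM}. By uniqueness they coincide with ours if and only if they satisfy (d). We do not need this comparison and do not carry it out.

\subsection{Organization}

Section \ref{sec:pre} recalls the oriented theory and shows that it forgets orientations when $U=V$. Section \ref{sec:cuts} carries out Step 1 and introduces blow-ups. Section \ref{sec:klein} contains the computation of Step 2. In Section \ref{sec:funct} we carry out Step 3 and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Manifolds are smooth and compact, those of dimension three and four are oriented, and singular (co)homology has integer coefficients. Equality of chain maps means equality up to chain homotopy over the ground ring.

\subsection{Disoriented links and cobordisms}\label{sec:links}

We follow \cite{Fan}, but allow three-manifolds to be disconnected or empty.

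\begin{defn}
A \term{disoriented link} $\cL=(L,\mathbf p,\mathbf q,\bl)$ in a closed three-manifold $Y$ is a link $L$ meeting every component of $Y$, with finite sets $\mathbf p,\mathbf q\subset L$ that meet every component of $L$ and alternate along it. Here $\bl$ is the sum of the complementary arcs, each oriented from $\mathbf q$ to $\mathbf p$.

A \term{disoriented link cobordism} $\W=(W,F,A)$ from $(Y^0,\cL^0)$ to $(Y^1,\cL^1)$ consists of a cobordism $W$, a properly embedded surface $F\subset W$ bounded by $L^0\sqcup L^1$, a properly embedded oriented one-manifold $A\subset F$ ending at the points $\mathbf p^i,\mathbf q^i$, and an orientation of $F\setminus A$ with
\begin{equation}\label{eq:bdry}
\partial[F\setminus A]=\bl^1-\bl^0+2A.
\end{equation}
Every component of $W$ must meet $F$, and every component of $F$ must meet $A$.
\end{defn}

We call $\W$ \term{orientable} if $F$ is. An orientation of $F$ agrees with that of $F\setminus A$ on a subsurface $F_\w$ and disagrees on the complementary subsurface $F_\z$. This makes $\W$ a decorated link cobordism in the sense of \cite{Zem}.

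All isotopies fix the boundary. An isotopy of $A$ in $F$ extends to an ambient isotopy of $W$ preserving $F$.

\subsection{Unoriented link Floer homology}\label{sec:hfl}

Put one basepoint on each arc of $\bl$. An orientation of $L$ divides the basepoints into the set $\w$ of those where it agrees with $\bl$ and the set $\z$ of the others. Writing $\bl_\w$ and $\bl_\z$ for the sums of the corresponding arcs, we have $L=\bl_\w-\bl_\z$. A Heegaard diagram with $\mathbf p$ in the $\alpha$-handlebody and $\mathbf q$ in the $\beta$-handlebody represents $(L,\w,\z)$ for every orientation.

For $\ft\in\Spinc(Y)$ and a strongly $\ft$-admissible diagram, $\mathcal{CFL}(Y,\cL,\ft)$ is the free $\F[U,V]$-module on the intersection points $\x$ with $\fs_\w(\x)=\ft$, with differential
\[\partial\x=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#(\mathcal M(\phi)/\mathbb R)\,U^{n_\w(\phi)}V^{n_\z(\phi)}\,\y.\]
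Setting $V=U$ and summing over $\ft$ gives $CFL'(Y,\cL)$, with homology $HFL'(Y,\cL)$. The complex of a disjoint union is the tensor product, and that of the empty manifold is the ground ring.

If a second orientation of $L$ gives $\w'$, then
\begin{equation}\label{eq:label}
\fs_{\w'}(\x)-\fs_\w(\x)=\PD[\bl_{\w'}-\bl_\w].
\end{equation}
This is the usual formula $\fs_\w-\fs_\z=\PD[L]$, applied to the reversed components; see \cite[Section 3]{OSlinks} and \cite[Section 3]{Zem}.

A \term{half} of $\cL$ is a class $h\in H^2(Y)$ with $2h=\PD[L]$. When the orientation changes, we replace $h$ by $h+\PD[\bl_{\w'}-\bl_\w]$. Then $\fs_\delta=\fs_\w-h$ is independent of the orientation. As in \cite{Fan}, $HFL'(Y,\cL,\fs)$ is the summand on which $\fs_\delta=\fs$. If $H_1(Y)$ has no two-torsion, there is at most one half.

For links in $S^3$ the complex $\mathcal{CFL}$ has a bigrading $(\gr_\w,\gr_\z)$, in which $U$, $V$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. We need it only for links with four basepoints. In that case the homology at $(U,V)=(0,1)$ has rank two, and $\gr_\w$ is normalized to take the values $\pm\frac12$ on it. The grading $\gr_\z$ is normalized in the same way at $(U,V)=(1,0)$.

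\subsection{Oriented cobordism maps}\label{sec:zemke}

\begin{thm}[Zemke]\label{thm:zemke}
Let $\W$ be a cobordism with oriented surface, and let $\fs\in\Spinc(W)$. There is an $\F[U,V]$-linear chain map
\[G_{\W,\fs}:\mathcal{CFL}(Y^0,\cL^0,\fs|_{Y^0})\to\mathcal{CFL}(Y^1,\cL^1,\fs|_{Y^1})\]
with the following properties.
\begin{enumerate}[\upshape(Z1)]
\item It is invariant under diffeomorphisms relative to the boundary, and a product cobordism induces the identity.
\item $G_{\W^2,\fs_2}\circ G_{\W^1,\fs_1}=\sum_\fs G_{\W^2\circ\W^1,\fs}$, summed over all $\fs$ restricting to $\fs_1$ and $\fs_2$.
\item The map of a disjoint union is the tensor product of the maps.
\item If $W$ is $S^3\times I$ or $B^4$, the map has $\gr_\w$-degree
\[\chi(F_\w)-\tfrac12(|\w^0|+|\w^1|)-\tfrac12\chi(W),\]
and its $\gr_\z$-degree is given by the same formula with $\z$ in place of $\w$.
\end{enumerate}
\end{thm}

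Properties (Z1) and (Z2) are \cite[Theorems A and B]{Zem}, and (Z4) is \cite[Theorem 1.4]{ZemGr}. Property (Z3) is built into the construction, since each elementary map acts on a single tensor factor. We recall these elementary maps, of which $G_{\W,\fs}$ is a composition, from \cite[Sections 3--6 and 12]{Zem}.
\begin{enumerate}[(E1)]
\item \emph{Changes of diagram, diffeomorphisms and four-dimensional handles.} These are given by the usual formulas. The distinguished generators in them are the top and bottom generators of diagrams in which the basepoints come in pairs $w,z$ lying in a common region.
\item \emph{Band moves.} These count triangles with one vertex at a class in the complex of an unlink in $\#^k(S^1\times S^2)$. One component of the unlink carries the four basepoints adjacent to the band, and each other component carries two. A band in $F_\z$ uses the generator $\Theta^\w$ of top $\gr_\w$-degree, and a band in $F_\w$ uses the generator $\Theta^\z$ of top $\gr_\z$-degree.
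\item \emph{Quasi-stabilizations.} These add two basepoints and two curves meeting in two points, $\theta^\w$ of higher $\gr_\w$-degree and $\theta^\z$ of higher $\gr_\z$-degree. If the new bigon of $F\setminus A$ lies in $F_\w$, the map is $\x\mapsto\x\times\theta^\w$, and the reverse cobordism sends $\x\times\theta^\z$ to $\x$ and $\x\times\theta^\w$ to $0$. For a bigon in $F_\z$, exchange the two letters.
\end{enumerate}
When $V=1$ the $\z$-basepoints are forgotten, and the map of a band in $F_\z$ becomes a change-of-diagram map for $(Y,\w)$; see also \cite[Theorem C]{Zem}. Together with (Z4), this gives:
\begin{enumerate}[(Z1)]
\setcounter{enumi}{4}
\item The map of a band in $F_\z$ is a homotopy equivalence at $V=1$. In $S^3\times I$ it has bidegree $(0,-1)$.
\end{enumerate}

\subsection{Forgetting the orientation}

Call a cobordism \term{rigid} if the restriction $H^2(W)\to H^2(Y^0)$ is injective. This holds for $Y\times I$, and whenever $H^2(W)=0$. On a rigid cobordism a $\Spinc$ structure is determined by its restriction to $Y^0$. So if the surface is oriented, the sum
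\[Z(\W)=\sum_{\fs\in\Spinc(W)}G_{\W,\fs}\big|_{V=U}:CFL'(Y^0,\cL^0)\to CFL'(Y^1,\cL^1)\]
has at most one term on each summand.

\begin{lem}\label{lem:orient}
The complex $CFL'(Y,\cL)$ does not depend on the orientation of $L$. If $\W$ is rigid and orientable, then $Z(\W)$ does not depend on the orientation of $F$.
\end{lem}

\begin{proof}
Reverse one component of $L$ or $F$. We may keep the Heegaard diagrams and the decomposition into elementary pieces. The effect is to exchange the letters $\w$ and $\z$ on the basepoints and regions of that component. When $U=V$, this does not change the weight of any holomorphic polygon.

The map $\fs_\w$ only names the equivalence classes of generators and of triangles, and these classes are defined without basepoints. We sum over all of them, so renaming them changes nothing. On a given summand each orientation involves at most one $\Spinc$ structure, and by winding \cite[Section 5]{OSdisks} we may take the diagrams to be admissible for both at once.

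It remains to compare the distinguished generators. In (E1) we have $n_\w=n_\z$ on the relevant diagrams for either orientation, so the top and bottom generators are unaffected. In (E2), suppose that the band lies on the reversed component. Then so do the four adjacent basepoints, and $\Theta^\w$ and $\Theta^\z$ exchange names. The band also passes from $F_\z$ to $F_\w$ or conversely, so the same generator is used. If the band lies on another component, neither change occurs. In the same way, in (E3) the names $\theta^\w,\theta^\z$ are exchanged exactly when the new bigon changes type. Thus every elementary map is unchanged.
\end{proof}

Summing (Z2) over $\fs_1$ and $\fs_2$ gives
\begin{equation}\label{eq:comp}
Z(\W^2\circ\W^1)=Z(\W^2)\circ Z(\W^1)
\end{equation}
whenever all three cobordisms are rigid and the \emph{composite} is orientable. The point of Lemma \ref{lem:orient} is that the right side also makes sense when only the two pieces are orientable.

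\section{Cuts and seams}\label{sec:cuts}

In this section $\W=(W,F,A)$ is any rigid disoriented link cobordism.

\subsection{Cuts}

\begin{defn}
A \term{cut} is a codimension-zero submanifold $X$ of the interior of $W$ such that:
\begin{itemize}
\item $H^2(X)=0$, and $\partial X$ is transverse to $F$ and to $A$;
\item every component of $\partial X$ meets $F$, and every component of $F\cap\partial X$ meets $A$;
\item $F\cap X$ and $F\setminus X$ are both orientable.
\end{itemize}
\end{defn}

The orientation of $F\setminus A$ makes $F\cap\partial X$ a disoriented link. So $\W$ splits into two orientable cobordisms: $\W\cap X$ from $\emptyset$ to $\partial X$, and $\W\setminus X$ from $Y^0\sqcup\partial X$ to $Y^1$.

The first is rigid because $H^2(X)=0$. For the second, take a class in $H^2(W\setminus X)$ vanishing on $Y^0\sqcup\partial X$. By Mayer--Vietoris it extends over $W$. The extension vanishes on $Y^0$, so it is zero. Hence both pieces are rigid, and we can define
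\[Z_X(\W)=Z(\W\setminus X)\bigl(-\otimes Z(\W\cap X)\bigr):CFL'(Y^0,\cL^0)\to CFL'(Y^1,\cL^1).\]

\begin{lem}\label{lem:nest}
Let $X$ and $X'$ be cuts. If $X$ lies in the interior of $X'$, or if they are disjoint, then $Z_X(\W)=Z_{X'}(\W)$.
\end{lem}

\begin{proof}
In the nested case, let $\mathfrak V=(\W\cap X')\setminus X$, a rigid cobordism from $\partial X$ to $\partial X'$. Then
\[\W\cap X'=\mathfrak V\circ(\W\cap X),\qquad \W\setminus X=(\W\setminus X')\circ(\id\sqcup\mathfrak V).\]
Both composites are orientable. By \eqref{eq:comp} and (Z3), both maps equal
\[Z(\W\setminus X')\bigl(-\otimes Z(\mathfrak V)Z(\W\cap X)\bigr).\]
In the disjoint case, a slight enlargement of $X\sqcup X'$ is a cut containing each in its interior.
\end{proof}

\subsection{Seams}

\begin{defn}
A \term{seam} is a closed one-manifold $C$ in the interior of $F$, possibly empty, such that $F\setminus C$ has an orientation that reverses across $C$. A seam is \term{good} if each of its components is two-sided and crosses $A$ transversely at some point.
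\end{defn}

Equivalently, a seam is the zero set of a generic section of $\det TF$ with no zeros on $\partial F$. A closed curve $c\subset F$ transverse to a seam, or to $A$, meets it in $w_1(c)$ points modulo two. Here $w_1(c)=0$ exactly when $c$ is two-sided.

A thin generic tubular neighborhood $X\subset W$ of a good seam $C$ is a union of copies of $S^1\times B^3$, each meeting $F$ in an annulus. Both boundary circles of each annulus meet $A$, so $X$ is a cut. Any two such neighborhoods contain a third. By Lemma \ref{lem:nest}, the map
\[Z_C(\W):=Z_X(\W)\]
does not depend on $X$.

\begin{lem}\label{lem:seam}
Disjoint good seams give the same map. The map $Z_C(\W)$ is unchanged by an isotopy of $C$, or of $A$, during which $C$ remains good.
\end{lem}

\begin{proof}
The first statement is the disjoint case of Lemma \ref{lem:nest}. A neighborhood $X$ of $C$ contains a thin neighborhood of every nearby seam, so $Z_C$ is locally constant in $C$. By (Z1), moving $A$ by an isotopy of $F$ has the same effect as moving $C$ by the inverse isotopy.
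\end{proof}

\subsection{Blow-ups}\label{sec:blowups}

Let $\varepsilon=\pm1$ be a sign, to be fixed in Section \ref{sec:bottle}. Near an interior point $x$ of $F$, choose oriented coordinates $(v,u)\in\mathbb C^2$ on $W$ with $x=0$ and $F=\{u=0\}$. Replace a small disk around $x$ by the closure of the graph
\begin{equation}\label{eq:blow}
u=\rho(|v|)\,(v/|v|)^{2\varepsilon},
\end{equation}
where $\rho\ge0$ is a small bump function, equal to a positive constant near $0$. The new surface $\wt F$ is smooth and embedded, and projection to $v$ identifies it with the real blow-up of $F$ at $x$. The fiber over $x$ is the \term{exceptional circle} $E$ of tangent directions. A curve $c$ through $x$ lifts to its \term{strict transform} $\wt c$, which crosses $E$ once, at the direction of $c$.

Any two such charts are isotopic, possibly after composing one with $(v,u)\mapsto(\bar v,\bar u)$, and this involution preserves \eqref{eq:blow}. So $\wt F$, with the strict transforms of given curves, is well defined up to isotopy.

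For a finite set $T$ of interior points of $A$, let $\W_T=(W,\wt F,\wt A)$ be the result of blowing up every point of $T$.

\begin{lem}\label{lem:blow}
The triple $\W_T$ is a disoriented link cobordism with the same ends as $\W$. If $C$ is a seam containing $T$, then $\wt C$ is a seam in $\wt F$. For each component $c$ of $C$ we have $w_1(\wt c)\equiv w_1(c)+|T\cap c| \pmod 2$.
\end{lem}

\begin{proof}
The pullback of a local orientation of $F$ reverses across $E$. This gives the last formula. A path crossing $E$ away from $\wt A$ projects to a path crossing $A$, where the orientation of $F\setminus A$ also reverses. The two reversals cancel, so that orientation extends over $\wt F\setminus\wt A$. The same argument applies to $C$.
\end{proof}

\section{A Klein bottle computation}\label{sec:klein}

\subsection{The unknot and the Hopf link}

The unknot with four basepoints has a diagram on $S^2$ with two intersection points. Its four bigons cancel in pairs, so $\partial=0$. The generators are
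\[\theta^\w\text{ in bidegree }(\tfrac12,-\tfrac12),\qquad\theta^\z\text{ in bidegree }(-\tfrac12,\tfrac12).\]
Let $\Delta=\{|v|\le2\}$ be a trivial disk in a four-ball $B$, divided by the two chords $A=\{\operatorname{Re}v=\pm1\}$. Orient it so that the middle strip is $\Delta_\w$. This cobordism is a zero-handle followed by a quasi-stabilization, so its value is one of the two generators. By (Z4) its bidegree is $(-\frac12,\frac12)$. Hence
\begin{equation}\label{eq:disk}
G_{(B,\Delta)}(1)=\theta^\z.
\end{equation}

Next we recall the complex of the Hopf link with two basepoints on each component. Draw $\alpha$ and $\beta$ on $S^2$ as a horizontal and a vertical ellipse meeting in four points, and put a basepoint in each of the four bigons. Opposite bigons belong to the same link component. Label the intersection points $x_1,\dots,x_4$ cyclically, so that the bigons run from $x_1$ and $x_3$ to $x_2$ and $x_4$. Every other nonnegative domain of index one is the union of one of these bigons with one of the two squares. Such domains are embedded bigons, and they cancel in pairs.

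Thus $\partial x_2=\partial x_4=0$. Up to exchanging $x_1$ with $x_3$, or $x_2$ with $x_4$, each orientation gives one of two complexes:
\begin{align*}
\text{type I:}\quad&\partial x_1=\partial x_3=Ux_2+Vx_4;\\
\text{type II:}\quad&\partial x_1=U(x_2+x_4),\qquad\partial x_3=V(x_2+x_4).
\end{align*}
Reversing one component exchanges the types, so the type records the sign of the linking number.

At $(U,V)=(0,1)$ the homology has basis $x_1+x_3,\,x_2$ in type I, and $x_1,\,x_2$ in type II. In both cases $\gr_\w(x_2)=\gr_\w(x_1)+1$, so $\gr_\w(x_1)=-\frac12$. The same argument at $(U,V)=(1,0)$ gives $\gr_\z(x_3)=-\frac12$. The bidegrees are therefore as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & x_1 & x_2 & x_3 & x_4\\ \hline
\text{type I} & (-\frac12,-\frac12) & (\frac12,-\frac32) & (-\frac12,-\frac12) & (-\frac32,\frac12)\\
\text{type II} & (-\frac12,\frac32) & (\frac12,\frac12) & (\frac32,-\frac12) & (\frac12,\frac12)
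\end{array}
\]

\subsection{The Klein bottle}\label{sec:bottle}

Blow up $(B,\Delta)$ at $v=\pm1$ to get a punctured Klein bottle $K\subset B$. The unit circle $c\subset\Delta$ is a seam, and it is simply tangent to $A$ at these two points. So $\wt c$ is two-sided and crosses $\wt A$ transversely twice, once on each exceptional circle. In particular $\wt c$ is a good seam.

The surface $K$ can be drawn in $S^3$. The closure of the graph of $\sqrt{1-|v|^2}\,(v/|v|)^{2\varepsilon}$ over the unit disk is an unknotted M\"obius band in $S^3$ with one half twist, whose core is the great circle $v=0$. Pushing it into the ball gives \eqref{eq:blow}. Cutting $\Delta$ along the imaginary axis exhibits $K$ as the boundary connected sum of two copies of this model. So $K$ is pushed in from $S^3$, where it is a disk with two separate unknotted bands, each with a half twist of the same sign.

The curve $\wt c$ crosses the core of each M\"obius band once, so it is isotopic to the curve that runs once over each band. Its annular neighborhood $H$ is therefore unknotted, with one full twist. That is, $H$ is a Hopf band. Changing $\varepsilon$ replaces $H$ by its mirror image. \emph{We fix $\varepsilon$ so that the oriented boundary of $H$ is of type I.}

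\begin{prop}\label{prop:klein}
$Z_{\wt c}(B,K)=Z(B,\Delta)$.
\end{prop}

\begin{proof}
We first write the left side in terms of two band maps. The arcs $\wt A$ cut $H$ into two rectangles, and for either orientation of $H$ one of them is $H_\z$. So $H$ is obtained from a copy of $\Delta$ by attaching a band in the $\z$-region. Let $f_1$ be the map of this band. Its target is the Hopf link complex of type I.

The complement $K\setminus H$ is a pair of pants, which $\wt A$ cuts into three disks. Two are rectangles, coming from the parts of the middle strip above and below $c$. The third is an octagon, formed by the two outer strips and the inside of $c$, which are joined across the exceptional circles. Thus $K$ is obtained from $H$ by attaching a band in the octagon, along the vertical diameter of $c$, and then a collar.

Orient $K\setminus H$ so that the octagon is the $\z$-region, and let $f_2$ be the map of this second band. The induced orientation of $\partial K=\partial\Delta$ is the one used in \eqref{eq:disk}. The induced orientation of $\partial H$ is of type II, since otherwise it would extend over $H$ and $K$ would be orientable.

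Push $H$ deeper than the rest of $K$, into a smaller concentric ball. That ball is a cut containing $\wt c$. By Lemma \ref{lem:nest} and \eqref{eq:disk},
\[Z_{\wt c}(B,K)=f_2\bigl(f_1(\theta^\z)\bigr),\]
where the two Hopf link complexes are identified, generator by generator, after setting $U=V$.

We compute each map over $\F[U,V]$, using (Z5). The cycle $f_1(\theta^\z)$ has bidegree $(-\frac12,-\frac12)$. It is nonzero, since $f_1$ is a homotopy equivalence at $V=1$. In type I the only such cycle is $x_1+x_3$.

In type II, $f_2(x_3)$ has $\gr_\w=\frac32$, so it is zero. The element $f_2(x_1)$ has bidegree $(-\frac12,\frac12)$, so it is $0$ or $\theta^\z$. At $(U,V)=(0,1)$ the map $f_2$ is a homotopy equivalence and $x_1$ represents a nonzero class. Hence $f_2(x_1)=\theta^\z$.

Therefore $Z_{\wt c}(B,K)=f_2(x_1+x_3)=\theta^\z=Z(B,\Delta)$.
\end{proof}

\subsection{Blowing up two points of a seam}

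\begin{lem}\label{lem:pair}
Let $C$ be a good seam in a rigid cobordism $\W$, transverse to $A$. Let $x,y$ be consecutive points of $C\cap A$ on a component of $C$ that also meets $A$ elsewhere. Then
\[Z_{\wt C}(\W_{\{x,y\}})=Z_C(\W).\]
\end{lem}

\begin{proof}
Choose a thin four-ball $B$ around the segment of $C$ from $x$ to $y$. Identify $B\cap\W$ with the model $(B,\Delta)$, so that $C$ is the real axis and $\{x,y\}=\{\pm1\}$. Let $C'$ be a parallel copy of $C$ that misses $B$. It is a good seam. Let $X'$ be a thin neighborhood of $C'$, and put
\[\Psi(\xi)=Z\bigl(\W\setminus(X'\cup B)\bigr)\bigl(-\otimes Z(\W\cap X')\otimes\xi\bigr)\]
for a cycle $\xi$ in the complex of $\partial\Delta$. By Lemmas \ref{lem:seam} and \ref{lem:nest},
\[Z_C(\W)=Z_{C'}(\W)=Z_{X'\cup B}(\W)=\Psi\bigl(Z(B,\Delta)\bigr).\]

Adding the unit circle $c\subset\Delta$ to $C'$ gives a seam of $F$ through $x$ and $y$. So $C'\cup\wt c$ is a good seam in $\W_{\{x,y\}}$. It is disjoint from the good seam $\wt C$, because $c$ meets $C$ only at $x$ and $y$, and transversely there. The complement of $C'\cup\wt c$ is orientable, so we may split it along $\partial B$ and apply \eqref{eq:comp}. This gives
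\[Z_{\wt C}(\W_{\{x,y\}})=Z_{C'\cup\wt c}(\W_{\{x,y\}})=\Psi\bigl(Z_{\wt c}(B,K)\bigr).\]
The two expressions agree by Proposition \ref{prop:klein}.
\end{proof}

\section{Functoriality}\label{sec:funct}

\subsection{Construction of the map}

Let $\W$ be a rigid disoriented link cobordism.

\begin{defn}
A \term{marked seam} $(C,T)$ is a seam $C$ transverse to $A$, with a subset $T\subset C\cap A$, such that each component of $C$ contains a positive even number of points of $(C\cap A)\setminus T$.
\end{defn}

Marked seams exist. Indeed, every component of $F$ meets $A$, so any seam can be isotoped until each of its components meets $A$ at least twice. Then mark all but two of the intersection points on each component.

A component $c$ of $C$ meets $A$ in $w_1(c)$ points modulo two. So the parity condition says that $|T\cap c|\equiv w_1(c)$. By Lemma \ref{lem:blow}, $\wt C$ is a good seam in $\W_T$, and it meets $\wt A$ exactly at the unmarked points. Define
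\[Z(C,T)=Z_{\wt C}(\W_T):CFL'(Y^0,\cL^0)\to CFL'(Y^1,\cL^1).\]

\begin{prop}\label{prop:indep}
The map $Z(C,T)$ does not depend on the marked seam.
\end{prop}

\begin{proof}
We first compare two markings $T_1,T_2$ of one seam $C$. Assume that each component of $C$ has two consecutive points of $C\cap A$ that lie in neither marking, and call these a \emph{spare pair}. Let $T_{\max}$ consist of all points of $C\cap A$ except the chosen spare pairs.

On each component, the points of $T_{\max}\setminus T_i$ are even in number and lie in order along an arc missing the spare pair. Group them into successive pairs. In $\W_{T_i}$ each pair is consecutive among the points of $\wt C\cap\wt A$. Applying Lemma \ref{lem:pair} once for each pair gives
\[Z(C,T_1)=Z(C,T_{\max})=Z(C,T_2).\]

Now let $(C,T)$ and $(C',T')$ be arbitrary. Move the second by a small ambient isotopy preserving $F$ and $A$, so that $C$ and $C'$ are transverse and $S=C\cap C'$ misses $A$. Then isotope $A$ by finger moves, fixing a neighborhood of its existing intersections with $C\cup C'$, so that:
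\begin{itemize}
\item $A$ is transverse to $C$ and $C'$ and passes through every point of $S$;
\item each component of $C$ and of $C'$ has two consecutive intersections with $A$ that lie outside $S\cup T\cup T'$.
\end{itemize}
This is possible because every component of $F$ meets $A$. The isotopy lifts to $\W_T$ and to $\W_{T'}$, and the seams $\wt C$ and $\wt{C'}$ remain good throughout. By Lemma \ref{lem:seam}, neither $Z(C,T)$ nor $Z(C',T')$ changes.

Since $C'$ is a seam, each component $c$ of $C$ satisfies $|S\cap c|=|C'\cap c|\equiv w_1(c)$. So $S$ is a marking of $C$, and by symmetry it is a marking of $C'$. In $\W_S$ the good seams $\wt C$ and $\wt{C'}$ are disjoint. By the first part of the proof and Lemma \ref{lem:seam},
\[Z(C,T)=Z(C,S)=Z(C',S)=Z(C',T').\qedhere\]
\end{proof}

We define $F_\W$ to be the map induced by $Z(C,T)$ on homology.

\subsection{$\Spinc$ structures}

From now on $W=Y\times I$. Orient $L^0$ and $L^1$ arbitrarily, and put
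\[\gamma(\W)=[A+\bl^1_\w-\bl^0_\w]\in H_1(Y\times I)=H_1(Y).\]
Equation \eqref{eq:bdry} shows that this chain is a cycle and that $2\gamma(\W)=[L^1]-[L^0]$. The class $\gamma$ is invariant under isotopies and blow-ups, and it is additive under composition.

\begin{lem}\label{lem:spinc}
The map $F_\W$ sends the summand on which $\fs_\w=\ft$ into the summand on which $\fs_\w=\ft+\PD[\gamma(\W)]$.
\end{lem}

\begin{proof}
After blowing up, we may assume that $F_\W$ is induced by $Z_X(\W)$ for a cut $X$. Orient $P=F\cap X$ and $Q=F\setminus X$. By \eqref{eq:label} the statement does not depend on the orientations of $L^0$ and $L^1$, so we use those induced by $Q$.

The link $F\cap\partial X$ has one orientation from $P$ and one from $Q$. Let $J=\bl_\w^Q-\bl_\w^P$ be the difference of the corresponding sums of $\w$-arcs, a cycle in $\partial X$. Then
\[\partial(P_\w+Q_\w)=A+\bl^1_\w-\bl^0_\w-J,\]
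so $[J]=\gamma(\W)$ in $H_1(W)$.

Extend $\ft$ over $Y\times I$. It restricts to the unique $\Spinc$ structure on $X$. So $Z(\W\cap X)$ lies in the summand labeled $\ft|_{\partial X}$ for the orientation from $P$. By \eqref{eq:label}, this summand is labeled $\ft|_{\partial X}+\PD[J]$ for the orientation from $Q$. A $\Spinc$ structure on $W\setminus X$ that contributes to the map therefore has the form $\ft+\PD[R]$, where $R$ is a relative two-cycle meeting the incoming boundary in the class $0$ on $Y\times\{0\}$ and $[J]$ on $\partial X$. Hence $R$ meets $Y\times\{1\}$ in a cycle homologous in $W$ to $J$.
\end{proof}

If $h^0$ is a half of $\cL^0$, then
\begin{equation}\label{eq:half}
h^1=h^0+\PD[\gamma(\W)]
\end{equation}
is a half of $\cL^1$, and this rule is compatible with changes of orientation. These are the halves used in Theorem \ref{thm:main}(e). If $H_1(Y)$ has no two-torsion, then \eqref{eq:half} holds automatically. If $F$ is oriented compatibly with its ends, then $\gamma=[\partial F_\w]=0$ and the rule reads $h^1=h^0$.

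\begin{rem}\label{rem:halves}
In the presence of two-torsion the halves must be matched in this way. In $\mathbb{RP}^3$, split an unknot by a band into two parallel projective lines, reverse one line, and merge the two by a second band. Place both bands in the $\z$-region. The composite is a connected cobordism between null-homologous knots with $\gamma\neq0$. Properties (b) and (c) force its map to be the composition of the two band maps. This composition shifts $\fs_\w$ by $\PD[\gamma]$, and it is nonzero because both maps are homotopy equivalences at $U=V=1$. So one cannot take $h=0$ at both ends.
\end{rem}

\subsection{Invariance and the composition law}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the properties in order.

\emph{Step 1: Invariance.} An ambient isotopy from $\W$ to $\W'$ carries a marked seam, its blow-up and its cut to the same data for $\W'$. So (a) follows from (Z1) and Proposition \ref{prop:indep}.

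\emph{Step 2: Composition.} Let $\W=\W^2\circ\W^1$, with middle link $L$. The components of $L$ are two-sided in $F$, so $\det TF$ has a generic section with no zeros on $L\cup\partial F$. Its zero set is a seam $C=C_1\sqcup C_2$, where $C_i$ is a seam of $\W^i$. Isotope and mark each $C_i$ within $\W^i$. This also marks $C$.

Blow up the marked points, keeping the same names for the cobordisms, and let $X_i$ be a thin neighborhood of $\wt{C_i}$. Then
\[\W\setminus(X_1\cup X_2)=(\W^2\setminus X_2)\circ\bigl((\W^1\setminus X_1)\sqcup\id_{\partial X_2}\bigr).\]
The left side is orientable, being the complement of a seam. By \eqref{eq:comp} and (Z3),
\[Z_{X_1\cup X_2}(\W)=Z_{X_2}(\W^2)\circ Z_{X_1}(\W^1),\]
which proves (b).

\emph{Step 3: Orientable surfaces.} If $F$ is orientable, use the empty seam. Then $F_\W$ is induced by $Z(\W)$, which proves (c).

\emph{Step 4: Blow-ups.} Let $x$ be an interior point of $A$. Take a marked seam missing $x$, and add to it a small circle that crosses $A$ at $x$ and at three other points. Mark $x$ and one of these three. Call the result $(C,T)$. Then $(\wt C,T\setminus\{x\})$ is a marked seam of $\W_{\{x\}}$. Both marked seams lead to the same good seam in $\W_T$, which proves (d).

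\emph{Step 5: $\Spinc$ structures.} By Lemma \ref{lem:spinc} and \eqref{eq:half}, the map $F_\W$ preserves $\fs_\delta=\fs_\w-h$. Let $F_{\W,\fs}$ be its restriction to the summand $\fs_\delta=\fs$. Since $\gamma$ is isotopy invariant and additive, (a) and (b) restrict to these summands. This proves (e).

\emph{Step 6: Uniqueness.} Ignoring $A$, decompose $F$ into births, then band moves, then deaths. The only non-orientable pieces are moves along bands that join a component to itself without splitting it. For each such band $b$, blow up a point of $A$ on the same component of $F$. Move the new crosscap until it appears as a small half-twisted band $b'$ beside a foot of $b$, and slide that foot over $b'$. Now $b$ splits the component in two, and $b'$ joins the two resulting components. Each of these two moves is orientable.

So a blow-up of $F$ is isotopic to a composition of orientable surfaces. Isotope the dividing one-manifold to meet every component of each intermediate link transversely. We obtain a composition of orientable disoriented link cobordisms, whose map is determined by (b) and (c). By (a) and (d), that map is $F_\W$.
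\end{proof}

\end{document}
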